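\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\begin{document}

\parindent 0mm
\parskip 6pt

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Leading Chiral Logarithms\\[.15cm] beyond the Large-$N$ Limit}
\end{center}

\section{Introduction}

Leading logarithms are parameter-free predictions of an effective field
theory (EFT). They depend on the lowest-order Lagrangian only, however
little is known about the higher orders. In a renormalizable theory they
add up to a running coupling. Chiral perturbation theory (CHPT) is less
accommodating. As explained in the review of Ecker (2005, Sec.~5.1),
one-loop diagrams suffice to fix the leading chiral log of any given
order, but every order brings in new operators. This stands in the way of
summing the series.

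For massive pions, sums to all loops have to my knowledge been available
only in the limit where the number $N$ of Goldstone bosons is infinite.
Calculations for general $N$ have reached six loops and more without
revealing an all-order formula (Bijnens, Kampf and Vladimirov, 2015).

In this article the first correction in $1/N$ is summed to all loops. For
the pion mass, the decay constant, the quark condensate and the charge
radius, the sums are elementary functions. The vector form factor is
obtained as a double integral. We also show that the complete series for
the mass diverges factorially for $N=1$ and for almost all real $N$. The
physical case $N=3$ is not solved: neither its sum nor its convergence is
determined here.

\section{Classification of leading logarithms}
\label{class}

We work with the massive $O(N+1)/O(N)$ model. With a Lagrange multiplier
$\lambda$, its Euclidean Lagrangian is
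\begin{equation}
\cL=\tfrac12(\partial\sigma)^2+\tfrac12(\partial\pi^a)^2
+\tfrac12\lambda\,(\sigma^2+\pi^a\pi^a-F^2)-h\sigma~,\qquad h=FM^2~,
\label{Lag}
\end{equation}
where $a=1,\dots,N$. For $N=3$ this is two-flavour CHPT at lowest order.
The condensate $V$, relative to its value in the chiral limit, is
$V/V_0=\langle\sigma\rangle/F$. The leading logs of an observable $O$ can
be written with lowest-order or with physical parameters:
\begin{gather}
O/O_0=1+\sum_{n\ge1}a_n(N)L^n=1+\sum_{n\ge1}c_n(N)L_\pi^n~,\\
L=\frac{M^2}{16\pi^2F^2}\ln\frac{\mu^2}{M^2}~,\qquad
L_\pi=\frac{M_\pi^2}{16\pi^2F_\pi^2}\ln\frac{\mu^2}{M_\pi^2}~.\nonumber
\end{gather}
Each loop supplies at most one flavour trace, so $a_n$ and $c_n$ are
polynomials in $N$ of degree at most $n$. Earlier results are of three
types.
\begin{enumerate}
\item[1.] Fixed number of loops.\\[.1cm]
For general $N$, mass and decay constant have been tabulated to six loops
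and the vector form factor to five (Bijnens and Carloni, 2010, 2011;
Bijnens, Kampf and Lanz, 2012). For chiral $SU(N_f)$ the condensate is
known to seven loops (Bijnens, Kampf and Lanz, 2013). I also recall a
seven-loop result for the mass by the same group but have not been able
to trace it.
\item[2.] All loops, massless pions.\\[.1cm]
Tadpoles vanish and closed recursion relations exist for scattering and
for form factors (Kivel, Polyakov and Vladimirov, 2008, 2009). The vector
form factor has been summed at order $1/N$ in this limit (Kivel, Polyakov
and Vladimirov, 2009; Bijnens, Kampf and Lanz, 2012).
\item[3.] All loops, massive pions, $N\to\infty$.\\[.1cm]
The large-$N$ method (Coleman, Jackiw and Politzer, 1974; Dobado and
Morales, 1995) yields the terms $N^nL_\pi^n$ (Bijnens and Carloni, 2010,
2011).
\end{enumerate}

The new results are as follows.
\begin{enumerate}
\item[A.] All loops, massive pions, order $1/N$.\\[.1cm]
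Define $\xi$ and $y=\xi/2+O(\xi^2)$ by
\begin{equation}
\xi=NL_\pi=\frac{2y}{1+y+y^2}
\label{ydef}
\end{equation}
and introduce the three functions
\begin{align}
W&=8y+y^2+6\ln(1-y+y^2)~,\nonumber\\
U&=4y+y^2-\frac{4}{\sqrt3}\arctan\frac{\sqrt3\,y}{2+y}~,\label{WUY}\\
Y&=6y+y^2+8\ln(1-y)~.\nonumber
\end{align}
To all orders in $\xi$, and up to terms of $O(1/N^2)$ at fixed $\xi$, the
leading logs are
\begin{align}
\frac{M_\pi^2}{M^2}&=(1-\xi)^{1/2}\left\{1+\frac1{2N}
\left[W+\frac{U+\xi Y}{1-\xi}\right]\right\},\label{mass}\\
\frac{F_\pi}{F}&=(1-\xi)^{-1/2}\left\{1-\frac1{2N}
\left[W+\frac{U+Y}{1-\xi}\right]\right\},\label{fpi}\\
\frac{V}{V_0}&=(1-\xi)^{-1/2}\left\{1-\frac1{2N}
\left[W+\frac{(2\xi-1)U+\xi Y}{1-\xi}\right]\right\},\label{cond}\\
M_\pi^2\langle r^2\rangle_V&=\frac1N\left[\frac{8y}{(1-y)^2}
+20\ln(1-y)+14y+2y^2\right].\label{radius}
\end{align}
These formulas determine the term $N^{n-1}L_\pi^n$ for every $n$. The full
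vector form factor is given in Eq.~(\ref{FV}).
\item[B.] Large orders.
\begin{itemize}
\item The radius of convergence in $\xi$ drops from 1 at $N=\infty$ to
exactly $2/3$ at order $1/N$.
\item For the mass, $a_n(1)\ge (n+2)!/(3\cdot4^n)$. The series
$\sum a_n(N)L^n$ has zero radius of convergence for all complex $N$
outside a set of logarithmic capacity zero.
\end{itemize}
\end{enumerate}
Part A is derived in Secs.~\ref{largeN} and \ref{obs}, part B in
Sec.~\ref{orders}.

\section{The chiral Lagrangian at large $N$}
\label{largeN}

We use dimensional regularization with $d=4-2\eps$ and write
$\int_p=\int d^dp/(2\pi)^d$. Scaleless integrals vanish, including the
Jacobian of the constraint. The expansion of (\ref{Lag}) in $1/F^2$ is
therefore the usual loop expansion of CHPT.

The $1/N$ expansion at fixed $F^2/N$ is standard (Coleman, Jackiw and
Politzer, 1974; Root, 1974). After integrating out the pions, it is a loop
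expansion in $\sigma$ and $\lambda$. From now on these letters denote the
expectation values. The Hessian for the two fields is
\begin{equation}
\begin{pmatrix}p^2+\lambda&\sigma\\ \sigma&-N\Pi(p)/2\end{pmatrix},\qquad
\Pi(p)=\int_k\frac1{(k^2+\lambda)((k+p)^2+\lambda)}~.
\end{equation}
Its determinant is $-\sigma^2(1+K)$ and the $\lambda$ propagator is $-D$,
with
\begin{equation}
K(p)=\frac{N}{2\sigma^2}(p^2+\lambda)\Pi(p)~,\qquad
D(p)=\frac{p^2+\lambda}{\sigma^2\,(1+K(p))}~.
\end{equation}
Through next-to-leading order, $\sigma$ and $\lambda$ make the potential
\begin{equation}
\Gamma=\tfrac12\lambda(\sigma^2-F^2)-h\sigma
+\frac N2\int_p\ln(p^2+\lambda)+\Gamma_1~,\qquad
\Gamma_1=\frac12\int_p\ln(1+K)
\label{pot}
\end{equation}
stationary. Tadpoles are then contained in $\lambda$, and the inverse pion
propagator is $q^2+\lambda+\Sigma(q^2)$ with
\begin{equation}
\Sigma(q^2)=\int_p\frac{D(p)}{(p+q)^2+\lambda}~.
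\end{equation}
Differentiation gives $\partial_\sigma\Gamma_1=\sigma\Sigma(0)$. The
stationarity in $\sigma$, the position and residue $Z$ of the pion pole,
and the axial Ward identity then yield
\begin{align}
h&=\sigma[\lambda+\Sigma(0)]~,& M_\pi^2&=\lambda+\Sigma(-\lambda)~,
\nonumber\\
Z&=1-\Sigma'(-\lambda)~,& F_\pi M_\pi^2&=hZ^{1/2}~.
\label{basic}
\end{align}

\subsection{Leading poles}
\label{poles}

We need one general theorem (B\"uchler and Colangelo, 2003; Bijnens and
Carloni, 2010). The coefficient of $L^n$ equals the coefficient of
$(M^2/16\pi^2F^2\eps)^n$ in the unrenormalized $n$-loop amplitude
calculated from the lowest-order Lagrangian.

The argument is short and will be used again in Sec.~\ref{fixedN}. At
order $n$, diagrams with $k$ loops and with counterterms of total order
$n-k$ have a most singular part $b_k\,\eps^{-n}(\mu^2/M^2)^{k\eps}$. The
terms $\eps^{j-n}\ln^j(\mu^2/M^2)$ with $j<n$ must cancel. Hence
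$\sum_kb_kk^j=0$ for $j<n$, which is solved by
\begin{equation}
b_k=(-1)^{n-k}\binom nk b_n~.
\label{binom}
\end{equation}
The sum over $k$ then tends to $b_n\ln^n(\mu^2/M^2)$.

We set
\begin{equation}
\kappa=\frac1{16\pi^2\eps}~,\qquad w=\frac{N\kappa\lambda}{\sigma^2}
\end{equation}
and write $\doteq$ for equality of the leading poles at each order in
$1/F^2$. For instance, $\int_p(p^2+\lambda)^{-1}\doteq-\kappa\lambda$.
Keeping the leading poles amounts to the limit $\eps\to0$ at fixed
$\kappa/F^2$, in which factors $\lambda^{-\eps}$ tend to 1. This limit
commutes with products, with derivatives in $\lambda$ and $\sigma$, and
with the iterative solution of the stationarity conditions. At the end,
$1/\eps$ is replaced by the chiral log, whose argument is immaterial at
this accuracy.

\subsection{Bubble chains}
\label{chains}

All integrals of order $1/N$ contain a single chain of bubbles. Summing
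the poles of such chains is a familiar idea from QED with many flavours
(Palanques-Mestre and Pascual, 1984). In the present case the degree of
divergence grows with the length of the chain, and the pion mass must be
kept to all orders. We use the abbreviations
\begin{equation}
x=\frac{\lambda}{p^2}~,\qquad\beta(x)=\sqrt{1+4x}~,\qquad
C(x)=\frac2{1+\beta}=1-xC^2~.
\end{equation}

The following formula covers all cases. Let $f$ be a dimensionless
function of $p^2$, locally integrable in $d^dp$ for small $\eps$. Assume
that at large $p^2$ it is analytic in $x$ and $\eps$ near $x=\eps=0$, with
value $f(x)=f_0+f_1x+\dots$ at $\eps=0$. Define $\varphi$ by
\begin{equation}
f(x)/\beta(x)=f_0+(f_1-2f_0)x+x^2\varphi(x)~.
\end{equation}
Then
\begin{equation}
\frac N{\sigma^2}\int_p\frac{f}{1+K}\doteq\lambda\,\cJ[f]~,
\label{Jdef}
\end{equation}
where $\cJ$ is the power series in $w$ that vanishes at $w=0$ and obeys
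\begin{equation}
\frac{d\cJ}{dw}=\frac{2}{2+w}\,\varphi\!\left(-\frac w{2+w}\right)
+\frac{2(f_1-3f_0)}{1-w}~.
\label{master}
\end{equation}
The proof has three steps.
\begin{enumerate}
\item[a.] The bubble at large momentum.\\[.1cm]
In the representation
$\Pi=(4\pi)^{\eps-2}\Gamma(\eps)\int_0^1d\alpha\,
[\lambda+\alpha(1-\alpha)p^2]^{-\eps}$, substitute $v=\alpha(1-\alpha)$.
Write the range $0<v<1/4$ as the difference of the ranges $-x<v<1/4$ and
$-x<v<0$. The $\alpha$ integral becomes
\begin{equation}
(p^2)^{-\eps}\,\frac{\beta^{1-2\eps}}{2^{1-2\eps}}
\int_0^1\frac{dz\,(1-z)^{-\eps}}{\sqrt z}
-2x\lambda^{-\eps}\int_0^1\frac{dz\,(1-z)^{-\eps}}{\sqrt{1+4xz}}~.
\end{equation}
Therefore
\begin{equation}
\Pi=\kappa\left[(p^2)^{-\eps}H(x,\eps)+\lambda^{-\eps}G(x,\eps)\right],
\end{equation}
with $H,G$ analytic for $|x|<1/4$ and small $\eps$. At $\eps=0$ they are
$H=\beta$ and $G=1-\beta$.

\item[b.] The leading pole of a chain with $k$ bubbles.\\[.1cm]
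Split the integral of $fK^k$ at a large fixed momentum $p_0$. The inner
part has a pole of order $k$ at most. In the outer part, expand in $x$ and
integrate term by term. A term with $j$ factors of $H$ contains
\[
\frac1{16\pi^2}\int_{p_0^2}^\infty dp^2\,(p^2)^{1-(j+1)\eps}x^m~.
\]
This has a pole only for $m=2$, equal to $\kappa\lambda^2/(j+1)$. The
terms with $m>2$ sum uniformly for small $\eps$. The pole of order $k+1$
thus carries the factor
\begin{equation}
\sum_{j=0}^k\binom kj\frac{\beta^j(1-\beta)^{k-j}}{j+1}
=\frac{1-(1-\beta)^{k+1}}{(k+1)\beta}~.
\end{equation}
With $K=(w/2)(1+1/x)\,\Pi/\kappa$, we obtain (\ref{Jdef}) with
\begin{equation}
\cJ[f]=w\sum_{k\ge0}\frac{(-w/2)^k}{k+1}\,[x^{k+2}]\,(1+x)^k\,
\frac f\beta\left\{1-(1-\beta)^{k+1}\right\},
\label{Jser}
\end{equation}
where $[x^m]$ extracts the coefficient of $x^m$.

\item[c.] The sum over $k$.\\[.1cm]
Differentiation in $w$ removes the factor $1/(k+1)$. In the first term in
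braces only $\varphi$ contributes, because $(1+x)^k$ has degree $k$. A
monomial $x^j$ in $\varphi$ gives
\[
\sum_k\binom kj(-w/2)^k=\frac2{2+w}\left(-\frac w{2+w}\right)^j~.
\]
In the second term, $1-\beta=-2xC$ and
$[x^1](1+x)^kC^{k+1}f/\beta=f_1-3f_0$ for every $k$. What remains is the
geometric series $2(f_1-3f_0)\sum_kw^k$. This proves (\ref{master}).
\end{enumerate}

The square roots disappear with the substitution $w=2y/(1+y+y^2)$. At the
point $x_0=-w/(2+w)$ one has
\begin{equation}
x_0=-\frac y{(1+y)^2}~,\qquad\beta(x_0)=\frac{1-y}{1+y}~,\qquad
C(x_0)=1+y~,
\end{equation}
and Eq.~(\ref{master}) turns into
\begin{equation}
\frac{d\cJ}{dy}=\frac{2(1-y)\,\varphi(x_0)}{(1+y)(1+y+y^2)}
+\frac{4(f_1-3f_0)(1-y^2)}{1+y^2+y^4}~.
\label{mastery}
\end{equation}

\section{Pion observables}
\label{obs}

The functions $f$ arise from averaging pion propagators over the direction
of $p$. In four dimensions, the average of $(a+2p\cdot q)^{-1}$ is
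\begin{equation}
A(a,q^2)=\frac{2}{a+\sqrt{a^2-4p^2q^2}}~.
\end{equation}
At $a=p^2$ and $q^2=-\nu\lambda$ with $\nu>0$, this gives
\begin{equation}
A=\frac{C(\nu x)}{p^2}~,\qquad
(\partial_a+\partial_{q^2})A=-\frac{\nu x\,C(\nu x)^3}{p^4\,\beta(\nu x)}~.
\label{ang}
\end{equation}
The $d$-dimensional averages have expansions in $x$ that are analytic in
$\eps$, and they grow at most like $1/p^2$ for $p\to0$. The formula of
Sec.~\ref{chains} therefore applies.

\subsection{Mass, decay constant and condensate}
\label{static}

For the self-energy, $a=p^2+q^2+\lambda$. We define $S$, $W$ and $Y$ by
\begin{equation}
N\Sigma(0)\doteq\lambda S~,\qquad N\Sigma(-\lambda)\doteq\lambda W~,\qquad
N\Sigma'(-\lambda)\doteq Y~.
\end{equation}
The functions $f$ follow from (\ref{ang}) with $\nu=1$. They are listed in
Table~\ref{tabf}, together with the result of applying (\ref{mastery}).

\renewcommand{\arraystretch}{2.1}
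\begin{table}[ht]
\begin{center}
\caption{The three bubble-chain integrals of the pion self-energy.}
\label{tabf}
\vspace{.3cm}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\cJ$&$f$&$f_1-3f_0$&$\varphi(x_0)$&$d\cJ/dy$\\
\hline
$S$&$1$&$-3$&$\dfrac{2(3+y)(1+y)^2}{1-y}$&$\dfrac{4y(1+y)^3}{1+y^2+y^4}$\\
$W$&$(1+x)C$&$-3$&$\dfrac{(7+4y+y^2)(1+y)^2}{1-y}$&
$\dfrac{2(1+y)^3}{1-y+y^2}$\\
$Y$&$-\dfrac{x^2(1+x)C^3}{\beta}$&$0$&
$-\dfrac{(1+y+y^2)(1+y)^3}{(1-y)^2}$&$-\dfrac{2(1+y)^2}{1-y}$\\[6pt]
\hline
\end{tabular}}
\end{center}
\end{table}

Integration gives the functions $W$ and $Y$ of (\ref{WUY}). The table also
shows that $dS=w\,dW$. The difference $U=W-S$ thus has the derivative
$dU/dy=2(1+y)^3/(1+y+y^2)$, and it is the function $U$ of (\ref{WUY}).

It remains to find $\partial_\lambda\Gamma_1$. By step b above,
$\Gamma_1\doteq\frac12\kappa\lambda^2e(w)$ for some power series $e$ with
$e(0)=0$. The relation $\partial_\sigma\Gamma_1=\sigma\Sigma(0)$ becomes
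$w^2e'=-S$. Because of $dS=w\,dW$, the solution is $e=S/w-W$. Consequently,
\begin{equation}
\partial_\lambda\Gamma_1\doteq\tfrac12\kappa\lambda(2e+we')
=\frac{\sigma^2}{2N}(S-2wW)~.
\end{equation}
The stationarity of (\ref{pot}) in $\lambda$ and the relations
(\ref{basic}) now read, through order $1/N$,
\begin{align}
F^2&\doteq\sigma^2\left[1-w+\frac{S-2wW}N\right],&
FM^2&\doteq\sigma\lambda\left[1+\frac SN\right],\nonumber\\
M_\pi^2&\doteq\lambda\left[1+\frac WN\right],&
F_\pi&\doteq\sigma\left[1-\frac{2U+Y}{2N}\right].
\label{four}
\end{align}
The last two equations give
$\xi=N\kappa M_\pi^2/F_\pi^2=w\,[1+(W+2U+Y)/N]$. Within terms of order
$1/N$ we may put $w=\xi$, so that $y$ is the variable of (\ref{ydef}).
Eliminating $w$ from the first equation, we find
\begin{equation}
\frac{F^2}{\sigma^2}\doteq1-\xi+\frac{(1-\xi)W+(2\xi-1)U+\xi Y}{N}~.
\end{equation}
This is Eq.~(\ref{cond}) for the condensate. From (\ref{four}) we also have
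\begin{equation}
\frac{M_\pi^2}{M^2}\doteq\frac F\sigma\left[1+\frac UN\right],\qquad
\frac{F_\pi}F\doteq\frac\sigma F\left[1-\frac{2U+Y}{2N}\right],
\end{equation}
which proves (\ref{mass}) and (\ref{fpi}).

\subsection{Vector form factor}

A closed pion loop with one vector current and any number of $\lambda$
lines has a vanishing flavour trace. The only vertex correction of order
$1/N$ is therefore the exchange of one $\lambda$ across the current. For
on-shell momenta $q_1,q_2$, the vertex is
\begin{equation}
(q_1+q_2)_\mu-\int_p\frac{D(p)\,(q_1+q_2+2p)_\mu}
{(p^2+2p\cdot q_1)(p^2+2p\cdot q_2)}~.
\label{vertex}
\end{equation}
A Feynman parameter combines the denominators into $(p^2+2p\cdot q)^2$,
where $q=\alpha q_1+(1-\alpha)q_2$. To this order,
\begin{equation}
q^2=-\nu\lambda~,\qquad\nu=1-\alpha(1-\alpha)\,t/M_\pi^2~,
\end{equation}
with $t=-(q_1-q_2)^2$. We take $0\le t<4M_\pi^2$. This is sufficient
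because the leading poles are polynomials in $t$.

The angular averages of $(a+2p\cdot q)^{-2}$ and $p_\mu(a+2p\cdot q)^{-2}$
are $-\partial_aA$ and $-q_\mu\partial_{q^2}A$. The symmetry
$\alpha\to1-\alpha$ replaces $q_\mu$ by $(q_1+q_2)_\mu/2$. The vertex
(\ref{vertex}) is then $(q_1+q_2)_\mu$ times
\[
1+\int_0^1d\alpha\int_pD(p)\,(\partial_a+\partial_{q^2})A~.
\]
By (\ref{ang}), the inner integral has the leading poles $Y_\nu/N$, where
\[
Y_\nu=\cJ\left[-\nu x^2(1+x)\,C(\nu x)^3/\beta(\nu x)\right],\qquad
Y_1=Y~.
\]
We evaluate $Y_\nu$ with (\ref{mastery}) and multiply the vertex by
$Z\doteq1-Y/N$. The leading logs of the form factor are
\begin{align}
F_V(t)&=1+\frac1N\int_0^1d\alpha\,(Y_\nu-Y)+O(1/N^2)~,\label{FV}\\
Y_\nu&=-16\nu\int_0^y\frac{dz\,(1+z)^2}{\rho\,(1+z+\rho)^3}~,\qquad
\rho=\sqrt{(1+z)^2-4\nu z}~.\nonumber
\end{align}
The radius $\langle r^2\rangle_V=6F_V'(0)$ follows from the derivative at
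$\nu=1$:
\begin{equation}
NM_\pi^2\langle r^2\rangle_V=-\partial_\nu Y_\nu\big|_{\nu=1}
=2\int_0^ydz\,\frac{(1+z)^2(1+3z-2z^2)}{(1-z)^3}~.
\end{equation}
Carrying out the integral gives (\ref{radius}).

\subsection{Comparison with fixed orders}

The functions (\ref{WUY}) have the expansions
\begin{align}
W&=\xi+\tfrac32\xi^2+2\xi^3+\tfrac{83}{32}\xi^4+\tfrac{267}{80}\xi^5
+\tfrac{275}{64}\xi^6+\dots~,\nonumber\\
U&=\xi+\xi^2+\xi^3+\tfrac{35}{32}\xi^4+\tfrac{101}{80}\xi^5
+\tfrac{97}{64}\xi^6+\dots~,\\
-Y&=\xi+\tfrac54\xi^2+\tfrac{19}{12}\xi^3+\tfrac{33}{16}\xi^4
+\tfrac{219}{80}\xi^5+\tfrac{59}{16}\xi^6+\dots\nonumber
\end{align}
The resulting coefficients are shown in Table~\ref{tabc} up to eight
loops. The entries for $M_\pi^2$ and $F_\pi$ with $n\le6$ and for the
radius with $n\le5$ agree exactly with Tables 2, 4 and 5 of Bijnens, Kampf
and Lanz (2012). Those numbers were obtained by a different method, and
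none of them has been used as input here.

\renewcommand{\arraystretch}{1.2}
\begin{table}[ht]
\begin{center}
\caption{Coefficients of $N^{n-1}L_\pi^n$ from
Eqs.~(\ref{mass})--(\ref{radius}).}
\label{tabc}
\vspace{.3cm}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$&$M_\pi^2/M^2$&$F_\pi/F$&$V/V_0$&$M_\pi^2\langle r^2\rangle_V$\\
\hline
1&$1$&$-1/2$&$0$&$1$\\
2&$3/4$&$-7/8$&$-1/4$&$5/2$\\
3&$5/8$&$-13/12$&$-1/2$&$14/3$\\
4&$25/48$&$-69/64$&$-59/96$&$127/16$\\
5&$761/1920$&$-997/1280$&$-167/320$&$207/16$\\
6&$583/2560$&$-979/15360$&$-67/512$&$659/32$\\
7&$-355/21504$&$44777/35840$&$36961/53760$&$14473/448$\\
8&$-5099/13440$&$196625/57344$&$60833/28672$&$25697/512$\\
\hline
\end{tabular}
\end{center}
\end{table}

The form factor is most easily expanded with (\ref{Jser}). It reproduces
all fifteen coefficients of $N^{n-1}L_\pi^n\tau^j$, $1\le j\le n\le5$, in
Eq.~(20) of the same reference, where $\tau=t/M_\pi^2$. The six-loop term
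is
\begin{equation}
N^5L_\pi^6\left(\tfrac{659}{192}\tau-\tfrac{1723}{960}\tau^2
+\tfrac{2573}{4480}\tau^3-\tfrac{641}{5760}\tau^4
+\tfrac{97}{8064}\tau^5-\tfrac1{1792}\tau^6\right).
\end{equation}
Its last coefficient is the one known from the massless limit.

For $N=3$ the $1/N$ term is an improvement but not an accurate
approximation. The exact mass coefficients $c_2,\dots,c_6$ are 0.875, 4.40,
18.7, 77.8 and 335. The limit $N\to\infty$ gives the wrong sign for all
five. Eq.~(\ref{mass}) gives 1.125, 3.94, 10.9, 25.5 and 40.4.

\section{Large orders}
\label{orders}

\subsection{Fixed order in $1/N$}

The map (\ref{ydef}) takes the disc $|y|<1$ conformally onto the $\xi$
plane cut along $(-\infty,-2]$ and $[2/3,\infty)$. By their derivatives in
Sec.~\ref{static}, $W$, $U$ and $Y$ are analytic in that disc. The $1/N$
terms in (\ref{mass})--(\ref{radius}) are therefore analytic in the cut
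plane.

The nearest singularity is at $\xi=2/3$, corresponding to $y=1$. There the
point $x_0$ reaches the two-pion threshold $x=-1/4$. The functions $W$ and
$U$ are regular in $y$ at this point. From
$1-3\xi/2=(1-y)^2/(1+y+y^2)$ we get
\begin{equation}
Y=4\ln(1-3\xi/2)+{\rm const}+O\big(\sqrt{1-3\xi/2}\,\big)~,\qquad
\frac{8y}{(1-y)^2}=\frac{4\xi}{1-3\xi/2}~.
\end{equation}
For functions analytic in a cut plane, such expansions can be transferred
term by term to the Taylor coefficients (Flajolet and Sedgewick, 2009,
Ch.~VI). For $n\to\infty$, the four columns of Table~\ref{tabc} behave as
\begin{equation}
\left(-\frac4{\sqrt3\,n}~,\quad\frac{6\sqrt3}n~,\quad\frac{4\sqrt3}n~,
\quad\frac83\right)\times\left(\frac32\right)^n.
\end{equation}
The radius of convergence is thus $2/3$ in all four cases. The slow
decrease of the mass coefficients up to six loops is misleading: they
change sign at seven loops and eventually grow exponentially. Since the
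coefficients of $(1-\xi)^{\pm1/2}$ are bounded, the $1/N$ expansion is not
uniform in the number of loops.

\subsection{Fixed $N$}
\label{fixedN}

In this subsection $a_n$ refers to the mass. For $N=1$ we put
$\sigma=F\cos\theta$ and $\pi=F\sin\theta$. The field $\phi=F\theta$ has a
canonical kinetic term and the potential $P=-F^2M^2\cos\theta$.

For any potential, the one-loop divergence is $-\kappa(P'')^2/4$, without
derivative terms. The relation $b_1=-nb_0$ from (\ref{binom}), which also
holds for one-particle-irreducible functions, fixes the leading
counterterms recursively from this divergence. By induction they contain
no derivatives, and the bare potential obeys
$\partial_\kappa P=(P'')^2/4$. Up to the sign convention for $\kappa$, this
is the equation of Kazakov, Iakhibbaev and Tolkachev (2022).

Because $b_0=(-1)^nb_n$, the leading logs of $M_\pi^2$ are given by the
tree-level mass $P''(0)$ with $\kappa M^2/F^2$ replaced by $-L$. Writing
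$P''/M^2=\sum_nu_n(\theta)L^n$, we have $a_n(1)=u_n(0)$ and
\begin{equation}
u_0=\cos\theta~,\qquad
(n+1)\,u_{n+1}=-\frac14\,\frac{d^2}{d\theta^2}\sum_{i=0}^nu_iu_{n-i}~.
\end{equation}
The first values $a_n(1)=1/2,\,5/8,\,9/8$ agree with Table 1 of Bijnens,
Kampf and Lanz (2012).

Both multiplication and $-d^2/d\theta^2$ preserve cosine polynomials with
non-negative coefficients. Hence $u_n$ is such a polynomial, of degree
$n+1$, and $u_n(0)$ is at least its top coefficient $A_n$. The top
coefficients satisfy
\begin{equation}
(n+1)A_{n+1}=\frac{(n+2)^2}8\sum_{i=0}^nA_iA_{n-i}~,\qquad A_0=1~,\quad
A_1=\frac12~.
\end{equation}
For $n\ge1$, the terms $i=0$ and $i=n$ alone give
$A_{n+1}\ge(n+3)A_n/4$. It follows that
\begin{equation}
a_n(1)\ge\frac{(n+2)!}{3\cdot4^n}\ge\left(\frac n{4\,{\rm e}}\right)^n
\qquad(n\ge1)~.
\label{fact}
\end{equation}

This divergence extends to other values of $N$ because $a_n(N)$ is a
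polynomial of degree at most $n$. We use the Bernstein--Walsh inequality
(Ransford, 1995, Sec.~5.5). If $E_0\subset\mathbb C$ is compact with
positive logarithmic capacity, there is a constant $\gamma$ such that
\begin{equation}
|Q(1)|\le\gamma^n\max_{E_0}|Q|
\label{BW}
\end{equation}
for all $n$ and all polynomials $Q$ of degree at most $n$.

Let $E$ be the Borel set of complex $N$ for which
$|a_n(N)|^{1/n}/n\to0$. Suppose that $E$ has positive capacity. It then
carries a nonzero finite measure of finite logarithmic energy. By Egorov's
theorem, the convergence is uniform on a compact subset $E_0\subset E$ of
positive measure, and such a set has positive capacity. Eq.~(\ref{BW}) now
implies $|a_n(1)|^{1/n}/n\to0$, in contradiction with (\ref{fact}).

Therefore $E$ has capacity zero, and in particular its real points have
Lebesgue measure zero. For every $N$ outside $E$,
\begin{equation}
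\limsup_{n\to\infty}\,|a_n(N)|^{1/n}/n>0~,
\end{equation}
so that the series of leading logs diverges for every $L\ne0$. Countable
sets have capacity zero as well. The argument thus leaves open whether
$N=3$, or any other given integer above 1, belongs to the exceptional set.

\section*{Further reading}
Bijnens, J. and Carloni, L. (2010), Leading logarithms in the massive
$O(N)$ nonlinear sigma model, Nucl. Phys. B827, 237
[arXiv:0909.5086].\\[.15cm]
Bijnens, J. and Carloni, L. (2011), The massive $O(N)$ non-linear sigma
model at high orders, Nucl. Phys. B843, 55 [arXiv:1008.3499].\\[.15cm]
Bijnens, J., Kampf, K. and Lanz, S. (2012), Leading logarithms in the
anomalous sector of two-flavour QCD, Nucl. Phys. B860, 245
[arXiv:1201.2608].\\[.15cm]
Bijnens, J., Kampf, K. and Lanz, S. (2013), Leading logarithms in
$N$-flavour mesonic chiral perturbation theory, Nucl. Phys. B873, 137
[arXiv:1303.3125].\\[.15cm]
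Bijnens, J., Kampf, K. and Vladimirov, A. (2015), Leading logarithms for
mesons and nucleons, PoS CD15, 029 [arXiv:1509.07403].\\[.15cm]
B\"uchler, M. and Colangelo, G. (2003), Renormalization group equations
for effective field theories, Eur. Phys. J. C32, 427
[hep-ph/0309049].\\[.15cm]
Coleman, S., Jackiw, R. and Politzer, H.D. (1974), Spontaneous symmetry
breaking in the $O(N)$ model for large $N$, Phys. Rev. D10,
2491.\\[.15cm]
Dobado, A. and Morales, J. (1995), Pion mass effects in the large $N$
limit of $\chi$PT, Phys. Rev. D52, 2878 [hep-ph/9407321].\\[.15cm]
Ecker, G. (2005), Effective field theories, preprint
UWThPh-2005-11.\\[.15cm]
Flajolet, P. and Sedgewick, R. (2009), Analytic combinatorics, Cambridge
University Press (Cambridge).\\[.15cm]
Kazakov, D.I., Iakhibbaev, R.M. and Tolkachev, D.M. (2022), Leading
all-loop quantum contribution to the effective potential in general scalar
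field theory, arXiv:2209.08019.\\[.15cm]
Kivel, N., Polyakov, M.V. and Vladimirov, A. (2008), Chiral logarithms in
the massless limit tamed, Phys. Rev. Lett. 101, 262001
[arXiv:0809.3236].\\[.15cm]
Kivel, N., Polyakov, M.V. and Vladimirov, A. (2009), Leading chiral
logarithms for pion form factors to arbitrary number of loops, JETP Lett.
89, 529 [arXiv:0904.3008].\\[.15cm]
Palanques-Mestre, A. and Pascual, P. (1984), The $1/N_f$ expansion of the
$\gamma$ and $\beta$ functions in QED, Commun. Math. Phys. 95,
277.\\[.15cm]
Ransford, T. (1995), Potential theory in the complex plane, Cambridge
University Press (Cambridge).\\[.15cm]
Root, R.G. (1974), Effective potential for the $O(N)$ model to order
$1/N$, Phys. Rev. D10, 3322.

\end{document}
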